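# One-tape infinite time Turing machines: exact halting times and the cost of simulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which clockable ordinals are one-tape clockable. The exceptions are not only the ends of gaps of compound limit length: the least exception is $\kappa+\omega$, where $\kappa$ is the least $\Pi_3$-reflecting ordinal. We also show that stretching the input on one tape takes exactly $\omega^2+1$ steps, and that simulating three tapes by one costs $\omega^2$ extra steps for every infinite time bound below $\omega^3$. This answers the three open questions of Hamkins and Seabold. Finally, adding a fixed real digitwise modulo 2 is one-tape computable if and only if that real is eventually periodic.

An infinite time Turing machine [HL00] runs an ordinary Turing program through the ordinals. At a limit stage each cell takes the lim sup of its earlier values, and the head returns to the first cell in a distinguished limit state. The standard machine has three binary tapes under a common head. Hamkins and Seabold [HS01] studied the machine with a single binary tape, which holds the input at the start and the output at the end.

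They proved that the two models decide the same sets but do not compute the same functions. They also proved that a clockable ordinal is one-tape clockable unless it ends a gap in the clockable ordinals, and that it is not one-tape clockable if the length of that gap is a limit of limit ordinals. They left three questions open.

**Primary Questions** [HS01]. *Which clockable ordinals fail to be one-tape clockable, and are the ordinals just described the only ones? Can one tape always simulate $\alpha$ steps in $\alpha+1$ steps, for infinite $\alpha$? How much time does one tape need for the stretch function $s(x)=\langle x_000x_100x_200\cdots\rangle$?*

We answer all three. The first two theorems below replace their main theorem on clockable ordinals with a complete classification, stated in terms of Jensen's hierarchy $J_\eta$. The third strengthens their separation of the two models, which was obtained by diagonalization.

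**Main Theorems.**

1. *A clockable ordinal $\alpha$ fails to be one-tape clockable if and only if it ends a gap and, writing $\alpha=\omega^2\eta+\omega n$, either $n=0$ or every $\Sigma_{2n+2}$ sentence true in $J_\eta$ is true in an earlier level.*
2. *If a gap begins at an ordinal which is $\Pi_m$-reflecting but not $\Pi_{m+1}$-reflecting, then its end is one-tape clockable if and only if $m$ is even. The least clockable ordinal which is not one-tape clockable is $\kappa+\omega$, where $\kappa$ is the least $\Pi_3$-reflecting ordinal.*
3. *The map $x\mapsto x+a$, with digitwise addition modulo 2, is one-tape computable if and only if $a$ is eventually periodic.*
4. *The least time bound within which one tape computes the stretch function is $\omega^2+1$.*
5. *If $\omega\le\alpha<\omega^3$, then some set decidable within $\alpha$ steps has no one-tape time bound below $\alpha+\omega^2$. This fails for every $\alpha\ge\omega^3$.*

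The closest later work is Welch's. He proved that gaps begin at admissible ordinals [Wel09], and he related the length of a gap to the degree of reflection at its start [Wel05]. I have not had access to the full text of [Wel05], and I claim no novelty for the gap lengths computed below. He also showed that $\Pi_3$-reflection governs the start of gaps for machines with several independent heads [Wel20]. Section 1 adapts the Theory Machine of Friedman and Welch [FW07], with proofs because we need its exact timing. Section 3 combines Hennie's crossing sequences [Hen65] with a count of configurations like the one used in [HS01] to show that stretching takes more than $\omega$ steps.

We write $\mathbb R=2^\omega$, with coin-tossing measure $\mu$. A program *halts at $\alpha$* if its transition from the configuration at stage $\alpha$ enters the halt state. To halt at a limit, it must therefore act on the first cell of each tape alone. An ordinal is *clockable* if some program halts at it on input $0$, and $\gamma$ is the supremum of these ordinals. A *gap* is a maximal interval $[\beta,\alpha)$ of non-clockable ordinals below $\gamma$; it *begins* at $\beta$ and *ends* at $\alpha$. A *block* is an interval of stages $[\omega\tau,\omega\tau+\omega)$. To *flash* a cell is to write $1$ and then $0$ in it. Admissible ordinals are understood to exceed $\omega$.

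We use the following results.

- **(C1)** [HL00] All ordinals up to $\omega^2$ are clockable, and no admissible ordinal is. An ordinal is clockable if and only if its successor is, so gaps begin and end at limits. A computation never halts if it has the same tapes at two limit stages and every cell which is $0$ at the first stays $0$ until the second.
- **(C2)** [HS01] A clockable ordinal which does not end a gap is one-tape clockable.
- **(C3)** [Wel09] Every gap begins at an admissible ordinal. The ordinal $\gamma$ is admissible, and $L_\gamma\prec_{\Sigma_1}L_\zeta$ for some admissible $\zeta>\gamma$.

## §1 The machines keep pace with the constructible hierarchy

In this section we show that $\omega^2\eta$ steps correspond exactly to the $\Sigma_2$ theory of $J_\eta$, and that each further block adds two quantifiers. We begin the hierarchy at $J_0=V_\omega$, which changes only the finite indices. The first two facts below are from [Jen72]. For the third, see [Wel26, §2.1].

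- **(J1)** Each level is transitive and rudimentarily closed, and $J_{\xi+1}$ contains all definable subsets of $J_\xi$. Its elements have the form $F(J_\xi,\vec a)$, with $F$ rudimentary and $\vec a\in J_\xi$. Rudimentary functions have $\Sigma_0$ graphs. A $\Sigma_0$ statement about such elements translates effectively into a first-order statement about the parameters $\vec a$ over $J_\xi$.
- **(J2)** The sequence $\langle J_\xi:\xi<\eta\rangle$ is uniformly $\Sigma_1$ over $J_\eta$, without parameters. For each $m$, the $\Sigma_m$ satisfaction relation of $J_\eta$ is definable over $J_\eta$.
- **(J3)** Suppose every set is countable in $J_\eta$, and $m\in\{1,2\}$. Then the elements $\Sigma_m$-definable in $J_\eta$ without parameters form a level $J_\xi\prec_{\Sigma_m}J_\eta$, with $\xi\le\eta$.

**Description Lemma 1.1.** *Fix a program, run on input $0$, a cell, and $n\ge0$. There is a $\Sigma_{2n+2}$ sentence with the following property. Whenever $\eta\ge1$ and the computation reaches stage $\omega^2\eta+\omega n$, the sentence holds in $J_\eta$ if and only if the cell is $0$ at that stage.*

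**Proof.** Code the stage $\omega^2\xi+\omega k+l$ by $(\xi,k,l)$. We claim that the run through any stage $t<\omega^2\eta$ belongs to $J_\eta$.

Correctness of a run is $\Sigma_0$ in the parameter $V_\omega$, and "$\xi<\eta$" is $\Sigma_1$ by (J2). So the claim for $\eta$ makes the relation "$t<\omega^2\eta$ and cell $i$ has value $v$ at stage $t$" uniformly $\Sigma_1$ over $J_\eta$, and likewise for the state and head position. Cell $i$ is then $0$ at stage $\omega^2\eta$ just when $J_\eta$ satisfies the $\Sigma_2$ statement

$$\text{there is a stage }t<\omega^2\eta\text{ such that at no stage in }(t,\omega^2\eta)\text{ is cell }i\text{ equal to }1.\tag{1}$$

We prove the claim by induction. Limit steps are immediate. For $\eta=\xi+1$, the run below $\omega^2\xi$ and the configuration at $\omega^2\xi$ are definable over $J_\xi$, by the preceding paragraph or trivially if $\xi=0$. Any finite number of further blocks is arithmetic in that configuration. The claim follows by (J1), and this proves the lemma for $n=0$.

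Now let $y$ code the tapes at stage $\omega^2\eta$. By (1), the relation "$\sigma$ is an initial segment of $y$" is a conjunction of a $\Sigma_2$ and a $\Pi_2$ condition over $J_\eta$. Hence $\Sigma^0_1$ properties of $y$ are uniformly $\Sigma_3$, and $\Sigma^0_r$ properties are uniformly $\Sigma_{r+2}$ for $r\ge1$. That a cell is $0$ after one block is a $\Sigma^0_2$ property of the tapes at the start of the block. That it is $0$ after $n$ blocks is therefore a $\Sigma^0_{2n}$ property of $y$. ∎

For the converse direction, the machine needs names for the elements of $J_\eta$. The next lemma is essentially from [FW07].

**Definability Lemma 1.2.** *For $\eta<\gamma$, every element of $J_\eta$ is $\Sigma_2$-definable in $J_\eta$ without parameters. If $\eta$ is a limit, every set is countable in $J_\eta$.*

**Proof.** We use induction, the case $\eta=0$ being clear. In $J_{\xi+1}$, the set $J_\xi$ is $\Sigma_2$-definable as the last level. By the induction hypothesis each of its elements is $\Sigma_0$-definable from it. So (J1) gives the successor case.

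Let $\eta$ be a limit. For $\xi<\eta$, the induction hypothesis and (J2) give a surjection of $\omega$ onto $J_\xi$ in $J_{\xi+1}$. Thus every set is countable in $J_\eta$. By (J3), the $\Sigma_2$-definable elements form a level $J_\xi\prec_{\Sigma_2}J_\eta$, with $\xi\ge1$.

Suppose $\xi<\eta$, and take a program which halts after $\omega^2\eta$. By (1), it has the same tapes at $\omega^2\xi$ and $\omega^2\eta$. A witness to (1) in $J_\xi$ is still a witness in $J_\eta$, so a cell which is $0$ at the first of these stages stays $0$ until the second. This contradicts (C1). ∎

Let $\Theta_\eta$ be the set of $\Sigma_2$ sentences true in $J_\eta$.

**Corollary 1.3.** *For $\eta<\gamma$, a copy of $(J_\eta,\in)$ is uniformly recursive in $\Theta_\eta$. In particular, these theories are distinct. For $r\ge1$, the $\Sigma_{r+2}$ theory of $J_\eta$ is $\Sigma^0_r$ in $\Theta_\eta$, by a formula depending effectively on $r$ and not on $\eta$.*

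**Proof.** From $\Theta_\eta$ we can read which $\Sigma_2$ formulas $\theta$ define a unique element, and the equality and membership relations between these elements. This gives the copy. If $\pi$ is $\Pi_m$ with $m\ge2$, then $\exists x\,\pi(x)$ holds just when the $\Sigma_m$ sentence $\exists x(\theta(x)\wedge\neg\pi(x))$ fails for some such $\theta$. So the $\Sigma_{m+1}$ theory is uniformly recursively enumerable in the $\Sigma_m$ theory. ∎

We use the standard programming devices of [HL00]. The scratch tape is divided into infinitely many tracks, and each block initializes its work space as it goes. A machine can *test* a $\Sigma^0_2$ statement about a stored real in one block. It sets a cell to $0$ and flashes it whenever the least surviving witness is refuted, so that the cell is $0$ at the limit exactly when the statement is true. Dovetailing these tests computes a double jump in one block. Thus, given an arithmetic definition of a real from stored reals, the machine can write that real in finitely many blocks.

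Call the interval $[\omega^2\xi,\omega^2(\xi+1))$ *round $\xi$*. A cell flashed once in every block tells the machine when a round begins. A cell flashed once in every round tells it whether $\xi$ is a limit.

**Timing Lemma 1.4.** *There is a program such that, on input $0$ and for $1\le\xi<\gamma$, the theory $\Theta_\xi$ is recursive in the tapes at stage $\omega^2\xi$, by a reduction independent of $\xi$. This remains true if finitely many blocks of work on other tracks are inserted at the start of each round.*

**Proof.** Give each $\Sigma_2$ sentence $\varphi=\exists x\forall y\,\delta(x,y)$ a *successor cell* and a *limit cell*. We arrange that at stage $\omega^2\xi$, the cell appropriate to $\xi$ is $0$ if and only if $J_\xi\models\varphi$. Round $\xi$ starts by copying $\Theta_\xi$ to a separate track. In round $0$, the machine computes the arithmetic set $\Theta_0$ instead. The rest of the round has two parts.

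*The first part prepares for later limit rounds.* For each $\varphi$, the machine stores a finite list $(\Theta_{\nu_0},\dots,\Theta_{\nu_k})$ of earlier theories. Write $k=\langle i,j\rangle$, using a pairing bijection with $\langle i,j\rangle\ge i$. The *candidate* of the list is the element defined in $J_{\nu_i}$ by the $j$th $\Sigma_2$ formula, or $\varnothing$ if that formula defines no unique element. The machine acts as follows.

- If $\xi=0$, or if $\xi$ is a limit and the limit cell is $1$, it *restarts*: it replaces the list by $(\Theta_\xi)$ and flashes the limit cell.
- Otherwise, if the candidate $x$ fails $\forall y\,\delta(x,y)$ in $J_\xi$, it *advances*: it appends $\Theta_\xi$ to the list and flashes the limit cell.
- Otherwise it leaves the list and the limit cell unchanged.

By Corollary 1.3, the level $J_{\nu_i}$ can be identified by its theory inside the copy of $J_\xi$. So these updates, for all $\varphi$ together, form a fixed arithmetic operation and take finitely many blocks.

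*The second part prepares for round $\xi+1$.* By (J1) and Lemma 1.2, each element of $J_{\xi+1}$ is named by a rudimentary term and finitely many $\Sigma_2$ formulas, where an improper definition again denotes $\varnothing$. The machine resets the successor cells to $0$ and decides, one at a time, all $\Sigma_0$ statements about named elements. By (J1) and Corollary 1.3, each decision takes finitely many blocks. We spend at least one block on each, so the round lasts exactly $\omega^2$ steps.

After each decision, the machine flashes the successor cell of $\varphi$ if there has been a change in the least name $x$ for which no false instance $\delta(x,y)$ has been found. This name stabilizes exactly when $J_{\xi+1}\models\varphi$. So the successor cells are correct at $\omega^2(\xi+1)$.

It remains to check the limit cell of $\varphi$ at a limit $\xi$, assuming correctness below $\xi$. Suppose first that its flashes are bounded below $\omega^2\xi$. Then the cell is $0$, and the list is eventually constant and survives the limit. Its candidate satisfies $\forall y\,\delta$ in all sufficiently large levels below $\xi$, and hence in $J_\xi$. So $\varphi$ is true.

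Suppose next that the flashes are unbounded, so that the cell is $1$. If the restarts are unbounded in $\xi$, then $\varphi$ fails in cofinally many earlier levels, and so it has no witness in $J_\xi$. Otherwise there is a last restart $\nu_0<\xi$, because a limit of restarts is a restart. Let $\nu_1<\nu_2<\cdots$ be the next $\omega$ advances. Their supremum is $\xi$, since a smaller supremum would be another restart. Every element of $J_\xi=\bigcup_iJ_{\nu_i}$ has therefore been a candidate and has been refuted. So $\varphi$ is false.

Inserting finitely many blocks changes neither this argument nor the length of a round. ∎

## §2 One-tape clockable ordinals

At a limit stage, a three-tape machine can check at once that one cell has settled to $0$ and that another has not. A one-tape machine can check only one of these conditions. We can now measure the difference exactly. Call a sentence *new at $\eta$* if it is true in $J_\eta$ and in no earlier level.

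**Halting Lemma 2.1.** *Let $1\le\eta<\gamma$, let $n\ge1$, and put $\alpha=\omega^2\eta+\omega n$.*

1. *Some one-tape program, on input $0$, halts at $\alpha$ while reading $0$ if and only if some $\Sigma_{2n+2}$ sentence is new at $\eta$.*
2. *The ordinal $\alpha$ is clockable if and only if some conjunction of a $\Sigma_{2n+2}$ sentence and a $\Pi_{2n+2}$ sentence is new at $\eta$.*

**Proof.** If a program halts at $\alpha$, then it reads something there which it has read at no earlier limit stage. By Lemma 1.1, this reading is described by a sentence of the stated form. The sentence is true in $J_\eta$. It is false in $J_\xi$ for $1\le\xi<\eta$, because the program did not halt at $\omega^2\xi+\omega n$. Conjoining the axiom of infinity excludes $J_0$. This proves both forward implications.

Conversely, let $\varphi$ be a $\Sigma_{2n+2}$ sentence new at $\eta$. By Corollary 1.3, its truth in $J_\xi$ is a fixed $\Sigma^0_2$ property of the iterated jump $\Theta_\xi^{(2n-2)}$. Run the program of Lemma 1.4, inserting $n$ blocks at the start of each round $\xi\ge1$. Use the first $n-1$ of these to compute the jump, and the last to test the property on a designated flag. Outside the testing blocks, keep the flag at $1$. The flag is then $0$ at a limit stage exactly when that stage is $\omega^2\xi+\omega n$ with $\xi\ge1$ and $J_\xi\models\varphi$. This first happens at $\alpha$.

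Now interleave the three tapes on one tape, as in the Simulation Lemma of [HS01], with the flag on the first cell. Input $0$ needs no preparation, and each block is simulated in one block. Halting when the flag is $0$ at a limit proves (1).

For (2), test the $\Sigma_{2n+2}$ conjunct in the same way, and simultaneously test the negation of the $\Pi_{2n+2}$ conjunct on a second flag. Put the flags on the first cells of two tapes, and halt when they read $0$ and $1$ at a limit. ∎

**Classification Theorem 2.2.** *A clockable ordinal $\alpha$ fails to be one-tape clockable if and only if it ends a gap and, writing $\alpha=\omega^2\eta+\omega n$, either $n=0$ or no $\Sigma_{2n+2}$ sentence is new at $\eta$.*

**Proof.** By (C2) we may assume that $\alpha$ ends a gap. By (C1) it then has the displayed form, with $\eta\ge1$. If $n\ge1$ and some $\Sigma_{2n+2}$ sentence is new at $\eta$, then $\alpha$ is one-tape clockable by Lemma 2.1.

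Conversely, suppose that a one-tape program halts at $\alpha$. As in [HS01], it cannot be reading $1$. If it were, let $t_0<t_1<\cdots$ be the first $\omega$ stages at which the first cell is $1$. The cell is $1$ at their supremum, so that supremum is $\alpha$. For each $i$, a three-tape machine can simulate the program, count these stages, and halt in $[t_i,t_i+\omega)$. Then $\alpha$ is a limit of clockable ordinals and does not end a gap.

So the program reads $0$, and the first cell is $0$ on a final segment of $\alpha$. It is not $0$ at any earlier limit stage, so $\alpha$ is not a limit of limits. Hence $n\ge1$, and Lemma 2.1 supplies the new sentence. ∎

For short gaps the criterion takes a simpler form. An ordinal $\beta>\omega$ is *$\Pi_m$-reflecting* if every $\Pi_m$ statement with parameters true in $L_\beta$ is true in an earlier level containing the parameters. The $\Pi_2$-reflecting ordinals are the admissible ones, and for $m\ge2$ every $\Pi_{m+1}$-reflecting ordinal is a limit of $\Pi_m$-reflecting ordinals [RA74].

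For admissible $\beta$ and $m\ge2$, we may use the $J$-levels in this definition. Indeed, closure of the ordinals under $\nu\mapsto\omega\nu$ is expressed by a $\Pi_2$ statement, and the two hierarchies agree at limit levels with this closure.

**Parity Theorem 2.3.** *Suppose that a gap begins at $\beta$, where $\beta$ is $\Pi_m$-reflecting but not $\Pi_{m+1}$-reflecting. Then the gap ends at $\beta+\omega\lfloor m/2\rfloor$, and this ordinal is one-tape clockable if and only if $m$ is even.*

**Proof.** By (C3), $\beta$ is admissible, so $m\ge2$ and $\omega^2\beta=\beta$. The halting stages below $\beta$ are cofinal in $\beta$, and their codes are $\Sigma_1$-definable in $J_\beta$ by the proof of Lemma 1.1. By Lemma 1.2 and (J3), every element of $J_\beta$ is therefore $\Sigma_1$-definable without parameters.

We claim that for $r\ge2$ the following are equivalent:

- (a) $\beta$ is not $\Pi_r$-reflecting;
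- (b) some conjunction of a $\Sigma_r$ sentence and a $\Pi_r$ sentence is new at $\beta$;
- (c) some $\Sigma_{r+1}$ sentence is new at $\beta$.

Clearly (b) implies (c). Taking a witness as a parameter shows that (c) implies (a). Given (a), let $\pi(a)$ be a true $\Pi_r$ statement which does not reflect, and let $\theta$ be a $\Sigma_1$ definition of $a$. By upward absoluteness, nothing other than $a$ satisfies $\theta$ in an earlier level. Hence
$$\exists x\,\theta(x)\ \wedge\ \forall x\,(\theta(x)\to\pi(x))$$
is new at $\beta$, which gives (b).

Take $r=2n+2$ with $n\ge1$. By Lemma 2.1(2), $\beta+\omega n$ is clockable exactly when $2n+2>m$. By (C1), the gap ends at the least such $n$, namely $n=\lfloor m/2\rfloor$. Now take $r=2n+1$ for this $n$. By Theorem 2.2, the end of the gap is one-tape clockable exactly when $2n+1>m$, that is, when $m$ is even. ∎

**Corollary 2.4.** *For every $n\ge1$, there are gaps of length $\omega n$ whose ends are one-tape clockable and gaps of that length whose ends are not, both cofinally in $\gamma$. The least clockable ordinal which is not one-tape clockable is $\kappa+\omega$, where $\kappa$ is the least $\Pi_3$-reflecting ordinal.*

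**Proof.** If $L_\gamma\models\pi(a)$, then $L_\zeta$ satisfies the $\Sigma_1$ statement that some level containing $a$ satisfies $\pi(a)$. By (C3), so does $L_\gamma$. Thus $\gamma$ is $\Pi_m$-reflecting for every $m$.

Fix $m\ge2$ and a clockable $\delta$, and let $\beta$ be the least $\Pi_m$-reflecting ordinal above $\delta$. Then $\beta<\gamma$, and $\beta$ is not $\Pi_{m+1}$-reflecting. Being admissible, it lies in a gap, which begins at some admissible $\beta_0\in(\delta,\beta]$. If $\beta_0<\beta$, then $\beta_0$ is not $\Pi_m$-reflecting, and by Theorem 2.3 the gap ends before $\beta_0+\omega^2<\beta$. This is impossible, so $\beta$ begins the gap.

The choices $m=2n$ and $m=2n+1$ give the first assertion. The choice $m=3$, $\delta=\omega$ shows that $\kappa+\omega$ is clockable but not one-tape clockable. Every earlier gap falls under the case $m=2$ of Theorem 2.3, so by (C2) there is no earlier exception. ∎

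## §3 The one-tape machines are slow to start

On input $0$, a one-tape machine has unlimited free space. On a typical input it has none, and it can make little without losing information. We show that, as a result, very little information can move along the tape before stage $\omega^2$.

Let $f:\mathbb R\to\mathbb R$ and $T\subseteq\mathbb R$. Two strings $\sigma,\sigma'$ of equal length are *$T$-equivalent* if $f(\sigma z)=f(\sigma'z)$ for all $z\in T$. For a Borel set $D$, let $D_n=\{x{\restriction}n:x\in D\}$. We say that $f$ is *sensitive on $D$*, along an infinite set $N\subseteq\omega$, if for every Borel $T$ of positive measure, the number of strings in $D_n$ which are $T$-equivalent to another string in $D_n$ is $o(2^n)$ as $n\to\infty$ in $N$. Every injective function is sensitive on $\mathbb R$ along $\omega$.

Fix a one-tape program with $q$ states computing $f$. Let $U_k$ be the set of inputs on which it reaches stage $\omega k$, and let $y_k(x)$ be the tape at that stage. *Cut $n$* is the boundary between cells $n-1$ and $n$. For $x\in U_k$, let $c^k_n(x)$ list, for each of the first $k$ blocks, the sequence of states in which the head crosses cut $n$. The return of the head at a limit does not count as a crossing. A *record* is a $k$-tuple of finite sequences of states.

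Given a record $c$, we can run either side of a cut by itself, letting the head enter in the states prescribed by $c$ and taking lim sups after each block. Call the initial contents of that side *compatible* with $c$ if this run does not halt and makes exactly the prescribed exits. Let $S_c$ be the set of compatible finite left sides and $T_c$ the Borel set of compatible right sides. Write $\ell_c(\sigma)$ and $r_c(z)$ for their contents after the $k$ blocks. By induction on the crossings in successive blocks, for $|\sigma|=n$,

$$\sigma z\in U_k\text{ and }c_n^k(\sigma z)=c\iff\sigma\in S_c\text{ and }z\in T_c,\tag{2}$$

and in this case $y_k(\sigma z)=\ell_c(\sigma)\,r_c(z)$. Note that $T_c$ and $r_c$ do not depend on $n$. Also, $S_c$ and $\ell_c$ are recursive, because a finite left side has only finitely many configurations.

**Crossing Lemma 3.1.** *Suppose that $f$ is sensitive on $D$. For every $k$ and $\varepsilon>0$ there is a finite set $C$ of records such that, for all sufficiently large $n$,*
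$$\mu\{x\in D\cap U_k:c_n^k(x)\notin C\}<\varepsilon.$$

**Proof.** For $k=0$, take the empty record. Suppose that $C$ works for $k$ and $\varepsilon$. We find a set which works for $k+1$ and $4\varepsilon$. By (2), we may assume that $\mu(T_c)>0$ for all $c\in C$.

For $n\in N$, call $\sigma\in D_n$ *good* if for no $c\in C$ is it $T_c$-equivalent to another member of $D_n$. All but $o(2^n)$ members of $D_n$ are good. Fix $c\in C$. For each good $\sigma\in S_c$ of length $n$, follow the block beginning at $\omega k$ from the contents $\ell_c(\sigma)$, for as long as the head stays left of cut $n$. Collect the configurations of the left side which occur.

These collections are disjoint for distinct good $\sigma,\sigma'$. Otherwise, for every $z\in T_c$, the computations on $\sigma z$ and $\sigma'z$ would pass through a common configuration, with right side $r_c(z)$. They would then have the same output, making $\sigma$ and $\sigma'$ $T_c$-equivalent.

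For $i<n$, let $v_{i,n}(x)$ count the distinct configurations with the head on cell $i$ which occur in this block before the head reaches cell $n$. The left side has only $q2^n$ configurations with the head on cell $i$. By disjointness, the integral of $v_{i,n}$ over
$$\{x\in D\cap U_k:c_n^k(x)\in C\text{ and }x{\restriction}n\text{ is good}\}$$
is at most $q|C|$. Choose $M>q|C|/\varepsilon$. Markov's inequality gives
$$\mu\{x\in D\cap U_k:v_{i,n}(x)>M\}\le2\varepsilon+o(1).$$
As $n\to\infty$ in $N$, the number $v_{i,n}(x)$ increases to the number $v_i(x)$ of distinct configurations in the whole block with the head on cell $i$. So for every $i$,
$$\mu\{x\in D\cap U_k:v_i(x)>M\}\le2\varepsilon.$$

If no configuration repeats in the block, then cut $i$ is crossed at most $2v_i(x)$ times. If one repeats, then the head stays in a bounded part of the tape throughout the block. So the set of inputs which have a repetition and also reach cell $i$ in this block has measure tending to $0$ with $i$. Thus, for large $i$ and all $x\in D\cap U_{k+1}$ outside a set of measure less than $4\varepsilon$, the record $c_i^{k+1}(x)$ consists of a member of $C$ followed by a sequence of length at most $2M$. There are finitely many such records. ∎

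**Splitting Lemma 3.2.** *Suppose that $f$ is sensitive on $D$ along $N$, and that the program halts before $\omega^2$ on a subset of $D$ of positive measure. Then there are $\delta>0$, a Borel set $T$ of positive measure and a map $r:T\to\mathbb R$ with the following property. For infinitely many $n\in N$, there are $S\subseteq D_n$ with $|S|\ge\delta2^n$ and $\ell:S\to\{0,1\}^n$ such that*
$$f(\sigma z)=\ell(\sigma)\,r(z)\qquad(\sigma\in S,\ z\in T).$$

**Proof.** For some $k$ and $m$, there is a set $E\subseteq D$ of measure $2\varepsilon>0$ on which the program halts in the block beginning at $\omega k$, without passing cell $m$ in that block. Take $C$ from Lemma 3.1 for $k$ and $\varepsilon$, and put $\delta=\varepsilon/|C|$. There is one $c\in C$ such that
$$\mu\{x\in E:c_n^k(x)=c\}\ge\delta$$
for infinitely many $n\in N$. Put $T=T_c$ and $r=r_c$. For such an $n>m$, let $S$ consist of the length $n$ initial segments of these inputs. For $\sigma\in S$, the run from $\ell_c(\sigma)$ halts without crossing cut $n$. Let $\ell(\sigma)$ be the string it leaves, and apply (2). ∎

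Our first application shows that a one-tape machine cannot even flip the digits of its input at the square positions, however much time it is given. Three tapes do this in $\omega$ steps.

**Translation Theorem 3.3.** *The map $x\mapsto x+a$ is one-tape computable if and only if $a$ is eventually periodic.*

**Proof.** If $a$ is eventually periodic, one sweep to the right computes the map.

Conversely, suppose that a one-tape program computes it. We first show that the program halts before $\omega^2$ on a set of positive measure. If it halts in finite time on some input, it does so on a nonempty open set. Otherwise we use the halting strings of [HS01]. Call a string *halting* if the program, started on it in the limit state, halts without leaving it. Its *result* is the string of the same length which remains. Extensions of results are results.

The map is onto and every computation passes a limit, so every real begins with a result. By compactness, for some $m$ all strings of length $m$ are results. By counting, all strings of length $m$ are then halting. So every computation halts before $\omega+\omega$.

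The map is injective, so Lemma 3.2 applies. Fix $z\in T$ and two of the lengths $n<n'$ given by the lemma. Then
$$z+\langle a_na_{n+1}\cdots\rangle=r(z)=z+\langle a_{n'}a_{n'+1}\cdots\rangle.$$
Two different tails of $a$ agree, so $a$ is eventually periodic. ∎

**Stretch Theorem 3.4.** *Every one-tape program for the stretch function takes at least $\omega^2$ steps on almost every input. The least bound attainable on all inputs is $\omega^2+1$.*

**Proof.** If the first assertion fails, apply Lemma 3.2 and fix $z\in T$. The reals $s(\sigma z)$, for $\sigma\in S$, agree from position $n$ on. So the members of $S$ agree at every position $i$ with $3i\ge n$. This gives $\delta2^n\le2^{\lceil n/3\rceil}$, which is false for large $n$.

Suppose now that a program for $s$ always halts within $\omega^2$ steps. On almost every input it halts exactly at $\omega^2$. It must then be reading $1$, since a $0$ would already have appeared at an earlier limit. All these computations make the same final transition, so their outputs have the same first digit. But that digit is $x_0$, a contradiction. Finally, the Stretch Lemma of [HS01] attains the bound $\omega^2+1$. ∎

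A decision procedure need not preserve its input, so it might hope to avoid stretching. To rule this out, we construct a set whose characteristic function is sensitive.

Put $n_0=1$ and $n_{j+1}=n_j+(j+2)2^{n_j}$. Regard the digits of $x$ in $[n_j,n_{j+1})$ as its $j$th *table*, with one entry of $j+2$ digits for each string of length $n_j$. Let
$$A=\{x:\text{for every }j,\text{ the entry of table }j\text{ indexed by }x{\restriction}n_j\text{ is not all zeros}\}.$$
This closed set has measure $\prod_j(1-2^{-j-2})\ge\frac12$. A three-tape machine decides it within $\omega$ steps, by searching for a violation and accepting at $\omega$ if it finds none.

**Lemma 3.5.** *The characteristic function of $A$ is sensitive on $A$ along $\{n_j:j<\omega\}$. If a characteristic function is sensitive on a set $D$, then every one-tape program for it takes at least $\omega^2$ steps on almost every member of $D$.*

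**Proof.** Fix $j$. For distinct $\sigma\in A_{n_j}$, the reals $\sigma z$ consult distinct entries in every table from the $j$th on. Given the earlier tables, these entries are independent and uniform. So the events $\{z:\sigma z\in A\}$ are mutually independent, each with probability
$$p_j=\prod_{i\ge j}(1-2^{-i-2})\in[\tfrac12,\,1-2^{-j-2}].$$
Two of them disagree with probability $2p_j(1-p_j)\ge2^{-j-2}$. If $A_{n_j}$ contains $h$ disjoint pairs of $T$-equivalent strings, it follows that $\mu(T)\le(1-2^{-j-2})^h$. Hence $h\le2^{j+2}\ln(1/\mu(T))$. For the largest such $h$, at most $3h=o(2^{n_j})$ strings are $T$-equivalent to another. This proves sensitivity.

If the second assertion fails, apply Lemma 3.2. For $\sigma\in S$ and $z\in T$, the answer on $\sigma z$ is the first digit of $\ell(\sigma)$. So $S$ meets at most two $T$-equivalence classes. Since $|S|\ge\delta2^n$, this contradicts sensitivity. ∎

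Thus $\omega$ steps on three tapes can require $\omega^2$ steps on one, and simulation in $\alpha+1$ steps is impossible. To show that the lost time is not recovered before $\omega^3$, we bound what the machine can learn in its first $\omega^2$ steps. The point of the next lemma is that the number of jumps does not depend on $k$.

**Three Jumps Lemma 3.6.** *If $f$ is sensitive on $D$, then for every $k$ and almost every $x\in D\cap U_k$, the tape $y_k(x)$ is recursive in $x'''$.*

**Proof.** Fix $\varepsilon>0$ and take $C$ from Lemma 3.1. Choose clopen sets $T'_c$ with $\sum_{c\in C}\mu(T_c\mathbin\triangle T'_c)<\varepsilon$. For $|\sigma|=n$, let $G_n(\sigma z)=\ell_c(\sigma)$ for the first $c\in C$ such that $\sigma\in S_c$ and $z\in T'_c$. If there is none, let it be $0^n$. The functions $G_n$ are uniformly recursive. By (2), for large $n$ the set
$$E_n=\{x\in D\cap U_k:G_n(x)\ne y_k(x){\restriction}n\}$$
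has measure less than $2\varepsilon$.

Let $g_{n,i}(x)$ be digit $i$ of $G_n(x)$, or $0$ if $i\ge n$. The integrals $\int_{[\rho]}g_{n,i}\,d\mu$, indexed by $i$ and by the basic open sets $[\rho]$, are dyadic rationals. As $n$ varies they form a recursive sequence in $[0,1]^{\omega\times2^{<\omega}}$. This sequence has a cluster point recursive in $0''$: code its terms as reals by binary expansion, and take the leftmost path through the $\Pi^0_2$ tree of strings extended by infinitely many terms, a tree with no dead ends.

Pass to a subsequence converging to this point. Along it, $g_{n,i}$ converges weakly in $L^2(\mu)$ to a function $g_i$, and the integrals of the $g_i$ over basic open sets are uniformly recursive in $0''$. Thin the subsequence so that the indicators of the $E_n$ also converge weakly, say to $b$. Then $b\ge0$ and $\int b\,d\mu\le2\varepsilon$.

On $D\cap U_k$ we have $|g_{n,i}(x)-y_k(x)_i|\le1_{E_n}(x)$ for $n>i$. Weak limits preserve linear inequalities, so $|g_i(x)-y_k(x)_i|\le b(x)$ almost everywhere on that set. By martingale convergence,
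$$g_i(x)=\lim_{m\to\infty}2^m\int_{[x\restriction m]}g_i\,d\mu$$
almost everywhere. Hence, for almost every $x\in D\cap U_k$ with $b(x)<\frac12$, each digit $y_k(x)_i$ is the integer nearest this limit. By the Limit Lemma, $y_k(x)\le_T(x\oplus0'')'\le_Tx'''$. The set where $b\ge\frac12$ has measure at most $4\varepsilon$, and $\varepsilon$ was arbitrary. ∎

**Threshold Theorem 3.7.** *If $\omega\le\alpha<\omega^3$, then some set decidable within $\alpha$ steps is not one-tape decidable within $\alpha+\omega k$ steps for any finite $k$. If $\alpha\ge\omega^3$, then every set decidable within $\alpha$ steps is one-tape decidable within $\alpha+\omega$ steps.*

**Proof.** The Efficiency Theorem of [HS01] simulates a decision taking $\alpha$ steps in $\omega^2+\alpha+\omega$ steps on one tape. This gives the second assertion. For $\omega\le\alpha<\omega^2$, the first assertion follows from Lemma 3.5.

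So let $\omega^2m\le\alpha<\omega^2(m+1)$, with $1\le m<\omega$. Put $K_0=\varnothing$ and $K_{i+1}=K_i^{(\omega)}$, and define
$$B=\{0^e1x: x\in A\iff e\in K_m\}.$$
Three tapes can write $K_{m-1}$ in $\omega^2(m-1)$ steps, and can then decide whether $e\in K_m$ in finitely many blocks. So $B$ is decidable within $\omega^2m$ steps.

Suppose that a one-tape program decides $B$ within $\omega^2m+\omega k$ steps, for some fixed $k$. On inputs $0^e1x$ with $e$ fixed, the characteristic function of $B$ is that of $A$ or of its complement. It is therefore sensitive on $\{0^e1x:x\in A\}$. By Lemmas 3.5 and 3.6, almost every $x\in A$ has this property:

> For all $e$ and $j$, the computation on $0^e1x$ reaches stage $\omega j$, and its tapes $y_0,\dots,y_j$ are recursive in $x'''$.

The property is arithmetic. It asserts that for all $e$ and $j$ there are indices, relative to $x'''$, for a sequence of $j+1$ reals starting with $0^e1x$, each obtained from its predecessor by one block without halting. Every arithmetic set of positive measure has an arithmetic member [Sac69, Tan67], so we may fix an arithmetic $x\in A$ with the property.

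Searching for the indices shows that the whole array $\langle y_j(0^e1x):e,j<\omega\rangle$ is arithmetic. Hence so is the sequence, indexed by $e$, of the tapes at stage $\omega^2$.

Regard a halted computation as keeping its final tape. One further block can be computed uniformly from the double jump of the current tape $y$, and $\omega^2$ further steps from $(y^{(\omega)})''$. By induction, the sequence of tapes at stage $\omega^2(i+1)$ is arithmetic in $K_i$. Taking $i=m-1$ and running $k+1$ more blocks, we find that the sequence of outputs is arithmetic in $K_{m-1}$. Since $x\in A$, this sequence is the characteristic function of $K_m=K_{m-1}^{(\omega)}$, a contradiction. ∎

Two problems remain. Below $\omega^3$, our lower bound and the upper bound of [HS01] differ by finitely many blocks. Also, Theorem 3.3 settles one-tape computability only for translations.

**Open Question 3.8.** *For $\omega\le\alpha<\omega^3$, where between $\alpha+\omega^2$ and $\omega^2+\alpha+\omega$ does the optimal simulation bound lie?*

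**Open Question 3.9.** *Which homeomorphisms of Cantor space are one-tape computable?*

## Bibliography

[FW07] S.-D. Friedman and P. D. Welch, *Two observations regarding infinite time Turing machines*, Bonn International Workshop on Ordinal Computability, workshop report (2007).

[HL00] J. D. Hamkins and A. Lewis, *Infinite time Turing machines*, Journal of Symbolic Logic **65** (2000), 567–604.

[HS01] J. D. Hamkins and D. E. Seabold, *Infinite time Turing machines with only one tape*, Mathematical Logic Quarterly **47** (2001), 271–287; arXiv:math/9907044.

[Hen65] F. C. Hennie, *One-tape, off-line Turing machine computations*, Information and Control **8** (1965), 553–578.

[Jen72] R. B. Jensen, *The fine structure of the constructible hierarchy*, Annals of Mathematical Logic **4** (1972), 229–308.

[RA74] W. Richter and P. Aczel, *Inductive definitions and reflecting properties of admissible ordinals*, in Generalized Recursion Theory, North-Holland (1974), 301–381.

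[Sac69] G. E. Sacks, *Measure-theoretic uniformity in recursion theory and set theory*, Transactions of the American Mathematical Society **142** (1969), 381–420.

[Tan67] H. Tanaka, *Some results in the effective descriptive set theory*, Publications of the Research Institute for Mathematical Sciences **3** (1967), 11–52.

[Wel05] P. D. Welch, *The transfinite action of 1 tape Turing machines*, in New Computational Paradigms, Lecture Notes in Computer Science **3526** (2005), 532–539.

[Wel09] P. D. Welch, *Characteristics of discrete transfinite time Turing machine models: halting times, stabilization times, and normal form theorems*, Theoretical Computer Science **410** (2009), 426–442.

[Wel20] P. D. Welch, *Characterisations of variant transfinite computational models: infinite time Turing, ordinal time Turing, and Blum–Shub–Smale machines*, arXiv:2012.08001.

[Wel26] P. D. Welch, *Higher type ITTM-recursion and determinacy of infinite games*, arXiv:2606.24640.
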